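\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\dv}{div}

\title{Large-time profiles for the compressible Navier-Stokes equations in planar exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behavior of a viscous isentropic gas outside a planar obstacle with the no-slip condition. The results hold for Lions-Feireisl weak solutions obeying a slightly relaxed strong energy inequality, with localized data of any size and any adiabatic exponent $\gamma>1$. In contrast with the whole plane, the first-order profile is a pure sound wave which depends only on the excess mass. The second-order profile is smaller by a factor $1/\ln t$. It consists of a vortex dipole and a sound wave, and the latter carries twice its free-space weight. We obtain a complete expansion in powers of $1/\ln t$, and the exact constants in the first two terms of the energy. The main tool is an identity for the Laplace transform of the force exerted by the obstacle.\\

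\noindent\textbf{AMS Classification (2020)} Primary: 35Q30; Secondary: 35B40, 35C20, 76N10.
\end{abstract}

\section{Introduction}
\subsection{Background for viscous sound around an obstacle}
A localized disturbance of a viscous gas in the whole plane splits into two parts. Sound travels outwards in a ring of radius $t$ and width $\sqrt t$, while vorticity spreads by diffusion. Their amplitudes are fixed by two conserved quantities, the excess mass and the momentum. An obstacle conserves the first one but not the second. In the plane its influence is particularly strong because of the Stokes paradox: a nonzero steady Stokes flow which vanishes on the obstacle cannot be bounded at infinity. It is natural to ask what becomes of the two parts in this situation.

Let $\ml{O}\subset\mb{R}^2$ be the closure of a bounded open set with smooth boundary. We assume that $0$ is an interior point of $\ml{O}$ and that $\Omega:=\mb{R}^2\setminus\ml{O}$ is connected. With the density and the speed of sound at infinity normalized to one, the equations are
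\begin{align}\label{CNS}
\begin{cases}
\rho_t+\dv(\rho u)=0,&x\in\Omega,\ t>0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\frac1\gamma\nabla\rho^\gamma=\mu\Delta u+(\nu-\mu)\nabla\dv u,&x\in\Omega,\ t>0,\\
u|_{\partial\Omega}=0,\quad(\rho,u)\to(1,0)\ \mbox{as}\ |x|\to\infty,&t>0,\\
(\rho,\rho u)(0,x)=(\rho_0,m_0)(x),&x\in\Omega.
\end{cases}
\end{align}
Here $\rho\geqslant0$ is the density, $u$ is the velocity, $\gamma>1$ and $\nu\geqslant\mu>0$.

\subsection{Earlier results on the exterior problem}
In the whole space, Hoff and Zumbrun \cite{HZ} showed that small smooth solutions are described by diffusion-waves. Matsumura and Nishida \cite{MN} constructed global small solutions in three-dimensional exterior domains. Kobayashi and Shibata \cite{KS} proved that these decay in $L^2$ at the whole-space rate $t^{-3/4}$. We refer to \cite{SE,De} for later developments.

In the plane, the resolvent has a logarithmic singularity at the origin. Dan and Shibata \cite{DS} overcame this difficulty for the incompressible Stokes semigroup. The work closest to ours is that of Enomoto and Shibata \cite{ES}, who proved local energy decay and $L^p$-$L^q$ estimates for the linearization of \eqref{CNS}; see also \cite{SE}. These results on exterior domains give upper bounds, for linear problems or for small regular data.

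For large data, weak solutions exist by the theory of Lions \cite{Li} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP,Fe}. Convergence to equilibrium, without a rate, is studied in \cite{FP,NP}. In bounded domains the convergence is exponential \cite{PS,SX}. In the whole space, algebraic rates are known for discontinuous solutions of small energy \cite{HW}.

We are not aware of any published lower bound or asymptotic profile for \eqref{CNS}, even for small smooth data, nor of a published decay rate for its large weak solutions.

\subsection{Main purposes of the paper}
Put $\sigma:=\rho-1$, $m:=\rho u$ and $U:=(\sigma,m)$, and let $M:=\int_\Omega(\rho_0-1)\dd x$. For $\xi\in\mb{R}^2$ we always write $k:=|\xi|$. The acoustic and the solenoidal kernels of the whole plane are
\begin{align*}
G_{\mathrm{ac}}(t,\xi):=\sum_\pm\ee^{(\pm ik-\frac\nu2k^2)t}\,v_\pm\otimes v_\pm,\qquad G_{\mathrm{sol}}(t,\xi):=\ee^{-\mu k^2t}\,\mathsf{P}_0,
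\end{align*}
where $v_\pm:=2^{-1/2}(1,\mp\xi/k)\in\mb{R}^3$, $\mathsf{P}_0:=\mathrm{diag}(0,\mb{P})$ and $\mb{P}:=I-\xi\otimes\xi/k^2$. Without the obstacle, the profile of $\widehat U$ for small solutions is $(G_{\mathrm{sol}}+G_{\mathrm{ac}})(M,\int m_0\dd x)$.

Our first aim is the bound $E(t)\lesssim(1+t)^{-1}$ for the energy of weak solutions with integrable data of arbitrary size (Theorem \ref{Thm_Decay}). Vacuum and unbounded densities are allowed.

Our second and principal aim is to find the profiles. We prove in Theorems \ref{Thm_First} and \ref{Thm_Second} that
\begin{align*}
\widehat U(t,\xi)\sim G_{\mathrm{ac}}(t,\xi)(M,0)+\frac{2}{\ln t}\big(G_{\mathrm{sol}}+2G_{\mathrm{ac}}\big)(t,\xi)(0,F)
\end{align*}
as $t\to\infty$, and that
\begin{align}\label{Energy_Law}
E(t)=\frac{M^2}{8\pi\nu t}+\Big(\frac{1}{8\pi\mu}+\frac{1}{\pi\nu}\Big)\frac{|F|^2}{t(\ln t)^2}+O\Big(\frac{1}{t(\ln t)^3}\Big).
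\end{align}
The vector $F\in\mb{R}^2$, defined in \eqref{Def_F}, is a moment of the data and of the nonlinear terms against the logarithmically growing Stokes flow. So the momentum disappears from the leading term, however small the obstacle is. Theorem \ref{Thm_Second} also gives a profile which contains all powers of $1/\ln t$ and leaves an algebraically smaller error.

Section \ref{Sec_Weak} treats the dissipative structure of weak solutions. The decay estimate is proved in Section \ref{Sec_Decay} and the profiles are derived in Section \ref{Sec_Prof}. The three classical results that we quote are stated in the appendix.

\subsection{Basic notations}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2(\mb{R}^2)$ pairing. The functions $U$ and $u$ are extended by zero to $\ml{O}$. The Fourier transform is $\hat g(\xi)=\int\ee^{-ix\cdot\xi}g\dd x$, and $g_r$ is the function with Fourier transform $\mathbf{1}_{k\leqslant r}\hat g$. For functions of time, $\ml{L}g(\lambda):=\int_0^\infty\ee^{-\lambda t}g\dd t$ and $[g]_T:=\ml{L}g(1/T)$. We put $\langle x\rangle:=1+|x|$ and $L^1_1:=\{g:\langle x\rangle g\in L^1\}$. Next, let
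\begin{align*}
H(\rho|\varrho):=\frac{\rho^\gamma-\varrho^\gamma-\gamma\varrho^{\gamma-1}(\rho-\varrho)}{\gamma(\gamma-1)},\qquad H:=H(\rho|1),\qquad\Pi:=\frac{\rho^\gamma-1}{\gamma}=\sigma+(\gamma-1)H,\\
\mb{S}(u):=\mu\nabla u+(\nu-\mu)(\dv u)I,\qquad Lu:=-\dv\mb{S}(u),\qquad\mb{T}:=\mb{S}(u)-\rho u\otimes u-\Pi I.
\end{align*}
The momentum equation then reads $m_t=\dv\mb{T}$. The distance from the solution to a function $X=(X_0,X')$ with $|X_0|\leqslant1/2$ is measured by the usual relative energy
\begin{align*}
\ml{E}(t;X):=\int_\Omega\Big(\frac{|m-\rho X'|^2}{2\rho}+H(\rho|1+X_0)\Big)\dd x.
\end{align*}
It is equivalent to $\|(\sigma,u)-X\|_{L^2(\Omega)}^2$ when $\rho$ is bounded above and away from zero. The energy and its dissipation are $E(t):=\ml{E}(t;0)$ and $D(t):=\int_\Omega\mb{S}(u):\nabla u\dd x$. We write $U_0=(\sigma_0,m_0)$ for the data and $E_0:=E(0)$.

The size of the data is $a:=(E_0+\|U_0\|_1^2)^{1/2}$. In Sections \ref{Sec_Weak} and \ref{Sec_Decay}, the constants in $\lesssim$ and $O(\cdot)$ depend only on $\Omega,\gamma,\mu,\nu$ and an upper bound for $a$. In Section \ref{Sec_Prof} they may depend on $U_0$, unless $a$ is displayed.

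Finally, fix $R$ such that $\ml{O}$ lies in the open disc $B_R$, and let $\Omega_j:=\Omega\cap B_{R+j}$. We choose smooth cut-off functions with values in $[0,1]$ as follows: $\chi=0$ on $B_R$ and $\chi=1$ outside $B_{R+1}$; $\zeta:=1-\chi$; and $\zeta_1\in\ml{C}_c^\infty(B_{R+2})$ with $\zeta_1=1$ on $B_{R+1}$.

\section{Weak solutions and their dissipative structure}\label{Sec_Weak}
The energy inequality dissipates only $\nabla u$. In this section we show that it also controls the oscillations and the large values of the density, so that the energy is essentially carried by small frequencies.

\subsection{Preliminaries: Admissible weak solutions}
Let $E_0<\infty$. A \emph{weak solution} to \eqref{CNS} is a pair $(\rho,u)$ with the following properties.
\begin{itemize}
\item We have $0\leqslant\rho\in\ml{C}([0,\infty),L^1_{\mathrm{loc}}(\overline\Omega))$ and $u\in L^2_{\mathrm{loc}}([0,\infty),H_0^1(\Omega))$. The momentum $m$, which equals $\rho u$ almost everywhere, is weakly continuous in time in $L^1_{\mathrm{loc}}(\overline\Omega)$. The data are attained.
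\item The momentum equation holds in distributions on $(0,\infty)\times\Omega$.
\item The continuity equation holds, with test functions that need not vanish on $\partial\Omega$. So does
\begin{align}\label{Renorm}
\partial_t\beta(\rho)+\dv(\beta(\rho)u)=\big(\beta(\rho)-\rho\beta'(\rho)\big)\dv u
\end{align}
for all $\beta\in\ml{C}^1([0,\infty))$ with compactly supported derivative.
\item $E(t)+\int_0^tD\leqslant E_0$ for all $t\geqslant0$.
\end{itemize}
We call a weak solution \emph{admissible} if, in addition,
\begin{align}\label{SEI}
E(t)+\int_s^tD\leqslant E(s)+E_0\ee^{-s}\quad\mbox{for almost every}\ s>0\ \mbox{and all}\ t\geqslant s.
\end{align}
This class contains all weak solutions satisfying the strong energy inequality, and in particular the smooth solutions satisfying the energy identity. Thanks to the term $E_0\ee^{-s}$, it is never empty.

\begin{prop}\label{Prop_Exist}
For all data with $E_0<\infty$ there is an admissible weak solution.
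\end{prop}
\begin{proof}
We may assume $E_0>0$. For any weak solution, $\Phi(t):=E(t)+\int_0^tD$ is lower semicontinuous, because the energy is convex in $(\rho,m)$.

Let $t_0=0$. Given a solution on $[0,t_j]$, continue it from $t_j$ by Proposition \ref{Prop_LF}, so that $\Phi\leqslant\Phi(t_j)$ afterwards. Let $t_{j+1}$ be the first time in $(t_j,t_j+1]$ at which $\Phi\leqslant\Phi(t_j)-E_0\ee^{-t_j-1}$, and let $t_{j+1}=t_j+1$ if there is none. Since $\Phi\geqslant0$, only finitely many such drops occur in a bounded interval. Hence $t_j\to\infty$, and we obtain a global weak solution. For $s\in[t_j,t_{j+1})$ and $t\geqslant s$ it satisfies $\Phi(t)\leqslant\Phi(t_j)\leqslant\Phi(s)+E_0\ee^{-s}$.
\end{proof}

From now on, $(\rho,u)$ is any admissible weak solution with $U_0\in L^1$. The nonincreasing function $E_*(t):=\sup_{s\geqslant t}E(s)+E_0\ee^{-t}$ satisfies
\begin{align}\label{E_star}
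\int_t^\infty D\leqslant E_*(t)\leqslant2E_0,\qquad E_*(t)\leqslant E(s)+2E_0\ee^{-s}\quad\mbox{for almost every}\ s\leqslant t.
\end{align}
Pointwise inequalities involving $u$ or $D$ are understood for almost every time.

\subsection{Some estimates for nonlinear terms}
For $K\geqslant1$, let $\tau_K$ be a smooth, concave and nondecreasing function, with $\tau_K(y)=y$ for $y\leqslant K$ and $\tau_K$ constant on $[2K,\infty)$. We define a bounded function $b$ on $\mb{R}^2$ by
\begin{align*}
b:=\tau_K(\Pi)\ \ \mbox{in}\ \Omega,\qquad b:=b_0(t):=\frac{\int_\Omega\zeta_1\tau_K(\Pi)\dd x}{\int_\Omega\zeta_1\dd x}\ \ \mbox{in}\ \ml{O}.
\end{align*}
Let $J:=\ee^{\Delta}$. Since $\tau_K(\Pi)\leqslant\Pi\leqslant C(1+H)$, both $b_0$ and $Jb$ are bounded above independently of $K$. We fix $K$ so large that $b_0\leqslant K/2$ and $Jb\leqslant K/2$. Note that $\Pi-b\geqslant0$ in $\Omega$, and that $b\geqslant K$ wherever $\Pi\neq b$. We introduce the nonnegative quantities
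\begin{align*}
Y:=\int_{\mb{R}^2}b\,(1-J)b\dd x,\qquad Y_0:=\int_\Omega\zeta_1(b-b_0)^2\dd x,\qquad P:=\int_\Omega(\Pi-b)\dd x,\\
\ml{D}:=D+Y+Y_0+P,\qquad W:=(E\ml{D})^{1/2}+\ml{D}.
\end{align*}

On $\{\Pi\leqslant4K\}$, the functions $\sigma^2$, $b^2$ and $H$ are comparable, and $|\sigma-b|\lesssim b^2$. On $\{\Pi>4K\}$, the functions $1+\rho^\gamma$, $\Pi-b$ and $H$ are comparable. Let $\sigma=\sigma_1+\sigma_2$ and $U=U^\flat+U^\sharp$ be the decompositions according to these two sets. With $\alpha:=\min\{\gamma,2\}$, we have $\rho\lesssim1+\sigma_2$ and, at every time,
\begin{align}\label{Basic}
\|b\|_2^2+Y+Y_0+P+\|U^\flat\|_2^2+\|U^\sharp\|_1\lesssim E,\qquad\|\sigma_2\|_1+\|\sigma_2\|_\alpha^2\lesssim P.
\end{align}

The set $\{\rho<1/2\}$ has measure $O(E)$. Hence, by Ladyzhenskaya's inequality,
\begin{align*}
\|u\|_2^2\lesssim E+E^{1/2}\|u\|_4^2\lesssim E+(ED)^{1/2}\|u\|_2.
\end{align*}
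The Gagliardo-Nirenberg and Poincar\'e inequalities now give, for each fixed $p\in[4,\infty)$,
\begin{align}\label{Est_u}
\|u\|_2^2\lesssim E(1+D),\qquad\|u\|_p^2\lesssim(ED)^{1/2}+D,\qquad\|u\|_{L^p(\Omega_2)}^2\lesssim D.
\end{align}
Plancherel's theorem gives $\|(1-J)b\|_2^2+\|\nabla Jb\|_2^2\lesssim Y$. As $b$ is bounded and equals $b_0$ on $\ml{O}$, we get
\begin{align}\label{Est_b}
\|Jb\|_4^2\lesssim(EY)^{1/2},\qquad\|b\|_4^4\lesssim Y,\qquad b_0^2\lesssim W.
\end{align}

All nonlinear terms below are dominated by $\ml{N}:=\rho|u|^2+H+|\sigma u|$, and
\begin{align*}
\ml{N}\lesssim|u|^2+(Jb)^2+\big\{((1-J)b)^2+(\Pi-b)+\sigma_2|u|^2\big\}.
\end{align*}
Let $q:=2\alpha/(\alpha-1)\geqslant4$. Since $\int\sigma_2|u|^2\leqslant\|\sigma_2\|_\alpha\|u\|_q^2\lesssim\ml{D}$, the expression in braces has $L^1$ norm $O(\ml{D})$. Thus, for any function $g$,
\begin{align}\label{Est_N}
\int_\Omega\ml{N}\dd x\lesssim E+\ml{D},\qquad\int_\Omega\ml{N}|g|\dd x\lesssim W\big(\|g\|_2+\|g\|_\infty\big).
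\end{align}
Near the obstacle, \eqref{Basic}--\eqref{Est_b} yield
\begin{align}\label{Est_Loc}
\|\mb{T}+b_0I\|_{L^1(\Omega_1)}\lesssim\ml{D}^{1/2}+\ml{D},\quad\|m\|_{L^1(\Omega_1)}\lesssim D^{1/2},\quad\|(\mb{T},U)\|_{L^1(\Omega_1)}\lesssim W^{1/2}+W.
\end{align}

\subsection{Dissipation of the density}
We test the momentum equation with an inverse divergence of a function of the density. This device comes from the existence theory \cite{Li,FNP}, and it was used for decay in bounded domains in \cite{PS}. Here the inverse divergence acts on large frequencies only.

\begin{prop}\label{Prop_Diss}
For all $t\geqslant0$, we have $\int_t^\infty\ml{D}\lesssim E_*(t)$.
\end{prop}
\begin{proof}
By \eqref{Renorm} and \eqref{Est_u}, $|b_0'|\lesssim D^{1/2}$, and
\begin{align}\label{Eq_b}
b_t=-\dv(bu)+d\ \ \mbox{in}\ \mb{R}^2,\qquad\|d\|_2\lesssim D^{1/2}.
\end{align}
Let $\mathfrak{B}_0$ be the Bogovskii operator of $\Omega_2$ (Proposition \ref{Prop_Bog}). Let $\mathfrak{B}:=\nabla\Delta^{-1}(1-J)$. Its symbol is $O(\min\{k,k^{-1}\})$, and it maps $L^p$ to $W^{1,p}$ for $1<p<\infty$ by Mikhlin's theorem. We use
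\begin{align*}
\varphi_0:=\mathfrak{B}_0\big(\zeta_1(b-b_0)\big)\quad\mbox{and}\quad\varphi_1:=\chi\mathfrak{B}b
\end{align*}
in the identity
\begin{align}\label{Test}
\int\Pi\dv\varphi=\frac{\mathrm{d}}{\mathrm{d}t}\int m\cdot\varphi-\int m\cdot\varphi_t-\int\rho u\otimes u:\nabla\varphi+\int\mb{S}(u):\nabla\varphi.
\end{align}
Both functions are bounded in $W_0^{1,p}(\Omega)$ for $2\leqslant p<\infty$, and they have bounded divergence. Their time derivatives are locally square integrable in time with values in $L^2\cap L^q$. Hence \eqref{Test} is justified by mollification and a cut-off at infinity. For $\varphi_0$ one approximates the argument of $\mathfrak{B}_0$, so that the divergence stays bounded and converges almost everywhere. Moreover, $\int\rho|\varphi_j|^2\lesssim\|b\|_2^2+\|\sigma_2\|_1\lesssim E$, and so $|\int m\cdot\varphi_j|\lesssim E$.

We start with $\varphi_0$. Put $P_0:=\int_\Omega\zeta_1(\Pi-b)$. The choice of $K$ gives
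\begin{align*}
\int\Pi\dv\varphi_0=Y_0+\int\zeta_1(\Pi-b)(b-b_0)\geqslant Y_0+\tfrac12P_0.
\end{align*}
We have $\|\nabla\varphi_0\|_2\lesssim Y_0^{1/2}$. By \eqref{Eq_b}, \eqref{Est_u} and the embedding $W^{1,q'}(\Omega_2)\subset L^2(\Omega_2)$, the norm of $\partial_t(\zeta_1(b-b_0))$ in $(W^{1,q'}(\Omega_2))^*$ is $O(D^{1/2})$. Therefore $\|\partial_t\varphi_0\|_q\lesssim D^{1/2}$. Since $\rho$ is bounded in $L^\alpha(\Omega_2)$, the last three terms of \eqref{Test} are $O(D+(DY_0)^{1/2})$. For almost all $s<t$ we obtain
\begin{align}\label{Diss_Loc}
\int_s^t(Y_0+P_0)\lesssim\int_s^tD+E(s)+E(t).
\end{align}

We turn to $\varphi_1$. Because $\int\nabla\chi\cdot\mathfrak{B}b=\int_{\mb{R}^2}\zeta(1-J)b$, we have
\begin{align*}
\int\Pi\dv\varphi_1&=Y+\int\chi(\Pi-b)(b-Jb)-\int\zeta(b-b_0)(1-J)b+\int(\Pi-b_0)\nabla\chi\cdot\mathfrak{B}b\\
&\geqslant Y+\tfrac12P-C(YY_0)^{1/2}-CP_0.
\end{align*}
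The bound on the symbol gives $\|\mathfrak{B}b\|_{H^1}\lesssim Y^{1/2}$ and $\|\mathfrak{B}^*(\chi u)\|_{H^1}\lesssim\|\nabla(\chi u)\|_2\lesssim D^{1/2}$. In particular, the last term of \eqref{Test} is $O((DY)^{1/2})$. Writing $m=u+\sigma_1u+\sigma_2u$ and using \eqref{Eq_b}, we find
\begin{align*}
\Big|\int m\cdot\partial_t\varphi_1\Big|&\lesssim\big(D^{1/2}+\|bu\|_2\big)^2+\|\sigma_2\|_\alpha\|u\|_q\big(D^{1/2}+\|u\|_q\big),\\
\Big|\int\rho u\otimes u:\nabla\varphi_1\Big|&\lesssim Y^{1/2}\|u\|_4^2+\|\sigma_2\|_\alpha\|u\|_{2q}^2\|\nabla\varphi_1\|_q.
\end{align*}
Here $\|bu\|_2^2\lesssim Y^{1/2}\|u\|_4^2$ by \eqref{Est_b}. By \eqref{Basic} and \eqref{Est_u}, both right-hand sides are $O(D+(Y+P)^{1/2}D^{1/2})$. So \eqref{Diss_Loc} also holds with $Y+P$ on the left. The claim follows from \eqref{E_star}.
\end{proof}

\subsection{Relative energy and small frequencies}
By \eqref{Basic}, $\|U_r\|_2\lesssim E^{1/2}$ for $r\leqslant1$. The energy which is not carried by the frequencies $k\leqslant r$ is
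\begin{align*}
Q_r(t):=E(t)-\tfrac12\|U_r(t)\|_2^2.
\end{align*}

\begin{prop}\label{Prop_Rel}
For real $X\in L^2(\mb{R}^2)$ with $\|X\|_\infty\leqslant1/2$, we have at every time
\begin{align}\label{Rel}
\ml{E}(t;X)=E-\langle U,X\rangle+\tfrac12\|X\|_2^2+O\big(\|X\|_\infty(E+\|X\|_2^2)+\|X\|_\infty^2\big).
\end{align}
There is $r_0\in(0,1]$ such that, for $0<r\leqslant r_0$,
\begin{align}\label{Est_Q}
-CrE\leqslant Q_r\leqslant C(r^{-2}\ml{D}+rE),\qquad E\lesssim r^{-2}\ml{D}+\|U_r\|_2^2.
\end{align}
The lower bound for $Q_r$ holds at every time.
\end{prop}
\begin{proof}
Expand the square in $\ml{E}$, and use $H(\rho|1+X_0)=H-\sigma X_0+\frac12X_0^2+O(|\sigma|X_0^2+|X_0|^3)$. The error in \eqref{Rel} is then controlled by $\int(|\sigma||X|^2+|X|^3)+\int_{\ml{O}}|X|^2$, and \eqref{Basic} applies.

Suppose now that $X=X_r$ and $\|X\|_2\lesssim E^{1/2}$. Then $\|X\|_\infty\lesssim rE^{1/2}$, and for small $r$ formula \eqref{Rel} becomes
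\begin{align*}
\ml{E}(t;X)=Q_r+\tfrac12\|U_r-X\|_2^2+O(rE).
\end{align*}
The choice $X=U_r$ gives the lower bound, since $\ml{E}\geqslant0$. The upper bound is trivial if $D\geqslant1$. If $D\leqslant1$, we may take $X=(b_r,u_r)$ by \eqref{Est_u}. Treating $\{\Pi\leqslant4K\}$ and $\{\Pi>4K\}$ separately, we get
\begin{align*}
\ml{E}(t;X)\lesssim\|u-u_r\|_2^2+\|b-b_r\|_2^2+\|b\|_4^4+\int\sigma_2|u|^2+P\lesssim r^{-2}\ml{D}.
\end{align*}
This proves the upper bound. The last claim follows by absorbing $CrE$.
\end{proof}

\section{Optimal decay of the energy}\label{Sec_Decay}
\subsection{Main result and discussion}
\begin{theorem}\label{Thm_Decay}
Let $\gamma>1$, $E_0<\infty$ and $U_0\in L^1(\Omega)$. Every admissible weak solution to \eqref{CNS} satisfies
\begin{align*}
E(t)+\int_t^\infty\ml{D}\leqslant\frac{Ca^2}{1+t}\quad\mbox{for all}\ t\geqslant0,
\end{align*}
where $C$ depends only on $\Omega,\gamma,\mu,\nu$ and an upper bound for $a$.
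\end{theorem}

\begin{remark}
There is no logarithmic loss compared with the linear problem in the whole plane. By Theorem \ref{Thm_First} below, the rate is attained whenever $M\neq0$.
\end{remark}

\subsection{Philosophy of the proof}
Seen from far away, the obstacle acts on the gas as a point force $f(t)$. The dissipation only gives $f\in L^2+L^1$, which does not even bound the total impulse. We therefore estimate the Laplace transform of $f$, which retains the cancellations in time.
\begin{description}
\item[Step A.] We reduce the small frequencies of $U$ to the free evolution driven by $f$.
\item[Step B.] We compute $\ml{L}f$ from the no-slip condition, by means of a test function built from the growing Stokes flow.
\item[Step C.] We close the estimate by a time-averaged form of the Fourier splitting method of Schonbek \cite{Sc} and Wiegner \cite{Wi}.
\end{description}

\subsection{Step A. Representation of the solution for small frequencies}
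Let $U^\chi:=(\sigma,\chi m)$. In the whole plane it solves
\begin{align*}
\sigma_t+\dv(\chi m)&=-\dv(\zeta m),\\
(\chi m)_t+L(\chi m)+\nabla\sigma&=-\mb{T}\nabla\chi+L(\chi\sigma u)\\
&\quad+\dv\big(\chi\mb{S}(u)-\mb{S}(\chi u)-\chi\rho u\otimes u+(\zeta\sigma-(\gamma-1)\chi H)I\big).
\end{align*}
We put $N:=E+W+W^{1/2}$ and $f(t):=-\int\mb{T}\nabla\chi\dd x$. Since $\int\nabla\chi\dd x=0$, estimate \eqref{Est_Loc} gives
\begin{align}\label{Est_f}
|f|\lesssim\ml{D}^{1/2}+\ml{D}.
\end{align}
The free evolution is $G(t)=G(t,\xi):=\ee^{-t\ml{A}(\xi)}$, where
\begin{align*}
\ml{A}(\xi):=\begin{pmatrix}0&i\xi^{\top}\\ i\xi&\mu k^2I+(\nu-\mu)\xi\otimes\xi\end{pmatrix}.
\end{align*}
As $0\leqslant\ml{A}+\ml{A}^*\leqslant2\nu k^2$, we have
\begin{align}\label{Est_G}
\ee^{-\nu k^2t}|v|\leqslant|G(t)v|\leqslant|v|\quad\mbox{for}\ v\in\mb{C}^3.
\end{align}
By \eqref{Est_N} and \eqref{Est_Loc}, the Fourier transform of the source is $(0,f)+O(kN)$ for $k\leqslant1$. Thus, for $0\leqslant s\leqslant t$,
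\begin{align}\label{Duhamel}
\widehat{U^\chi}(t)=G(t-s)\widehat{U^\chi}(s)+\int_s^tG(t-t')(0,f(t'))\dd t'+O\Big(k\int_s^tN\Big).
\end{align}
The difference $\widehat U-\widehat{U^\chi}$ is $O(D^{1/2})$ by \eqref{Est_Loc}. By \eqref{Basic}, it is also $O(E^{1/2})$ at every time.

The main unknown is the transformed impulse
\begin{align*}
\pp(\lambda):=\int\chi m_0\dd x+\ml{L}f(\lambda),\qquad\Re\lambda>0.
\end{align*}
We also need the modulus $\omega(r):=\sup_{k\leqslant r}|\widehat{U^\chi}(0,\xi)-\widehat{U^\chi}(0,0)|\lesssim a$ of the data.

\begin{prop}\label{Prop_Low}
Let $T\geqslant1$, $\kappa>0$ and $r=(\kappa/T)^{1/2}\leqslant1$. Let $\ml{G}_*(t,\xi)$ have the Laplace transform $(\lambda+\ml{A})^{-1}(0,\pp_*(\lambda))$, and suppose that
\begin{align}\label{Hyp_p}
|\pp(\lambda)-\pp_*(\lambda)|\leqslant\eta_1+\eta_2\min\{|\lambda|,|\lambda|^{1/3}\}\quad\mbox{for}\ \Re\lambda=1/T.
\end{align}
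Then
\begin{align*}
\frac1T\int_0^T\!\!\int_{k\leqslant r}\big|\widehat U-G(t)(M,0)-\ml{G}_*\big|^2\dd\xi\dd t\lesssim\frac\kappa T\Big(\eta_1^2+\omega(r)^2+\frac{1+\kappa}{T}\big(\eta_2^2+[N]_T^2+E_0\big)\Big).
\end{align*}
\end{prop}
\begin{proof}
For $t\leqslant T$ and $k\leqslant r$, formula \eqref{Duhamel} with $s=0$ gives
\begin{align*}
\widehat U=G(t)(M,0)+\ml{G}+O\big(\omega(r)+r[N]_T+D^{1/2}\big),\quad\mbox{where}\quad\ml{L}\ml{G}=(\lambda+\ml{A})^{-1}(0,\pp).
\end{align*}
The $O$-term obeys the claimed bound. To $\ml{G}-\ml{G}_*$ we apply Plancherel's theorem on the line $\Re\lambda=1/T$. It suffices to show that, on this line,
\begin{align*}
\int|(\lambda+\ml{A})^{-1}|^2|\mathrm{d}\lambda|\lesssim T,\qquad\int\min\{|\lambda|,|\lambda|^{1/3}\}^2|(\lambda+\ml{A})^{-1}|^2|\mathrm{d}\lambda|\lesssim1+k^2T.
\end{align*}
The first bound follows from Plancherel's theorem and $|G|\leqslant1$. For the second one, we use $|(\lambda+\ml{A})^{-1}|\lesssim|\lambda|^{-1}$ when $|\lambda|$ is large. On the remaining bounded segment we use $\lambda(\lambda+\ml{A})^{-1}=I-\ml{A}(\lambda+\ml{A})^{-1}$, together with $|\ml{A}|\lesssim k$ and the first bound.
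\end{proof}

\subsection{Step B. The force exerted by the obstacle}
The columns of $I\ln|x|-x\otimes x/|x|^2$, with the pressures $-2\mu x_j/|x|^2$, solve the Stokes system with source $-4\pi\mu\delta_0I$. We correct their boundary values by Proposition \ref{Prop_Stokes}. This gives the classical growing solution $Z=(Z_1,Z_2)$, $\varpi=(\varpi_1,\varpi_2)$ of
\begin{align*}
-\mu\Delta Z_j+\nabla\varpi_j=0,\quad\dv Z_j=0\ \ \mbox{in}\ \Omega,\qquad Z|_{\partial\Omega}=0,\qquad Z=I\ln|x|+O(1),
\end{align*}
with $|\nabla Z|+|\varpi|+|\nabla\varpi|\lesssim\langle x\rangle^{-1}$. Operations on such matrices are done column by column. For instance, $m\cdot Z$ is the vector $(m\cdot Z_j)_{j=1,2}$.

Each $Z_j$ has a single-valued stream function, because it vanishes on $\partial\Omega$. Extending these stream functions and $\varpi$ smoothly to $\mb{R}^2$, we may assume that $\dv Z=0$ everywhere. Then $h:=-\mu\Delta Z+\nabla\varpi$ is smooth and supported in $\ml{O}$. Computing the flux through large circles, we find $\hat h(0)=-4\pi\mu I$. Since $\nabla Z$ and $\varpi$ tend to zero at infinity,
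\begin{align}\label{Z_Fourier}
\widehat{\partial_lZ}=\frac{i\xi_l\mb{P}\hat h}{\mu k^2},\qquad\widehat\varpi=-\frac{i\xi\cdot\hat h}{k^2}.
\end{align}

For $\Re\lambda>0$, define Schwartz functions by $(\widehat\psi_\lambda,\widehat w_\lambda):=(\lambda+\ml{A}(-\xi))^{-1}(0,\hat h)$. They solve
\begin{align}\label{Adjoint}
\lambda\psi_\lambda=\dv w_\lambda,\qquad\lambda w_\lambda+Lw_\lambda=\nabla\psi_\lambda\quad\mbox{in}\ \Omega.
\end{align}
With $\Delta_\lambda:=\lambda^2+(1+\nu\lambda)k^2$, we have $w_\lambda=w_\lambda^{\mathrm{s}}+w_\lambda^{\mathrm{a}}$ and
\begin{align*}
\widehat w_\lambda^{\mathrm{s}}=\frac{\mb{P}\hat h}{\lambda+\mu k^2},\qquad\widehat w_\lambda^{\mathrm{a}}=\frac{\lambda(I-\mb{P})\hat h}{\Delta_\lambda},\qquad\widehat\psi_\lambda=\frac{i\xi\cdot\hat h}{\Delta_\lambda}.
\end{align*}
Near the obstacle, $w_\lambda$ differs from $Z$ by a large and almost constant matrix. To make this precise, let
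\begin{align*}
B(\lambda):=Z(0)-w_\lambda(0),\qquad y_\lambda:=w_\lambda+B(\lambda)-Z,\qquad\ell:=\ln(1/|\lambda|).
\end{align*}

\begin{prop}\label{Prop_w}
There are $\lambda_0>0$ and a real $2\times2$ matrix $\Gamma$ such that, for $\Re\lambda>0$, $|\lambda|\leqslant\lambda_0$ and $j=1,2$,
\begin{gather}
B(\lambda)^{\top}=\tfrac12\ln(1/\lambda)I+\Gamma+O(|\lambda|^{1/2}),\label{Est_B}\\
\|w_\lambda\|_\infty\lesssim\ell,\qquad\|\nabla^jw_\lambda^{\mathrm{s}}\|_2+\|\nabla^jw_\lambda^{\mathrm{s}}\|_\infty\lesssim\ell^{1/2},\qquad\|w_\lambda^{\mathrm{a}}\|_{W^{2,\infty}}\lesssim|\lambda|\ell,\label{Est_w}\\
\|\nabla^jy_\lambda\|_\infty+\|\psi_\lambda+\varpi\|_\infty\lesssim|\lambda|^{1/2},\qquad\|y_\lambda\|_{\ml{C}^1(B_{R+1})}\lesssim|\lambda|\ell.\label{Est_y}
\end{gather}
\end{prop}
\begin{proof}
We bound $L^\infty$ norms by $L^1$ norms of Fourier transforms, and use the rapid decay of $\hat h$.

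Write $\Delta_\lambda=(1+\nu\lambda)(\varsigma+ik)(\varsigma-ik)$, where $\varsigma=\lambda(1+\nu\lambda)^{-1/2}=\lambda-\frac\nu2\lambda^2+O(|\lambda|^3)$. For small $|\lambda|$ we have $\Re\varsigma\gtrsim|\lambda|^2$. Hence
\begin{align*}
|\Delta_\lambda|\gtrsim(k+|\lambda|)\big(\big|k-|\Im\varsigma|\big|+|\lambda|^2\big),\qquad\int_0^\infty\frac{k+|\lambda|}{|\Delta_\lambda|}\frac{\mathrm{d}k}{1+k}\lesssim\ell.
\end{align*}
This proves the bound on $w_\lambda^{\mathrm{a}}$. It also gives $\|\psi_\lambda+\varpi\|_\infty\lesssim|\lambda|\ell$, because $\Delta_\lambda^{-1}-k^{-2}=-\lambda(\lambda+\nu k^2)/(k^2\Delta_\lambda)$. The other bounds in \eqref{Est_w} follow from $|\lambda+\mu k^2|\gtrsim|\lambda|+k^2$.

Next, \eqref{Z_Fourier} shows that
\begin{align*}
\partial_l(w_\lambda^{\mathrm{s}}-Z)(x)=-\frac{1}{4\pi^2}\int\frac{i\lambda\xi_l\,\mb{P}}{\mu k^2(\lambda+\mu k^2)}\,\ee^{ix\cdot\xi}\hat h(\xi)\dd\xi.
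\end{align*}
This function and its gradient are $O(|\lambda|^{1/2})$, uniformly in $x$. The region $k\geqslant1$ contributes only $O(|\lambda|)$. For $|x|\leqslant R+1$ and $k\leqslant1$, we have $\ee^{ix\cdot\xi}\hat h(\xi)=\hat h(0)+O(k)$. The term $\hat h(0)$ contributes nothing, as the multiplier is odd, and the term $O(k)$ contributes $O(|\lambda|\ell)$. Since $y_\lambda(0)=0$, we obtain \eqref{Est_y}.

Finally,
\begin{align*}
w_\lambda^{\mathrm{s}}(0)=\frac{\hat h(0)}{8\pi\mu}\ln\frac{\lambda+\mu}{\lambda}+\frac1{4\pi^2}\int\frac{\mb{P}\big(\hat h-\mathbf{1}_{k\leqslant1}\hat h(0)\big)}{\lambda+\mu k^2}\dd\xi.
\end{align*}
The last integral differs by $O(|\lambda|^{1/2})$ from its value at $\lambda=0$, which is finite and real. As $\hat h(0)=-4\pi\mu I$, this proves \eqref{Est_B}.
\end{proof}

We decrease $\lambda_0$ so that $\ell\geqslant1$ and $|B(\lambda)^{-1}|\lesssim\ell^{-1}$. The next identity is the core of the paper.

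\begin{prop}\label{Prop_Force}
For $\Re\lambda=1/T$ and $|\lambda|\leqslant\lambda_0$, we have
\begin{align}\label{Force}
B(\lambda)^{\top}\pp(\lambda)=I_1(\lambda)+I_2(\lambda)+O\big(|\lambda|\ell\,[N]_T\big),
\end{align}
where
\begin{align*}
I_1(\lambda)&:=\int_\Omega\big(m_0\cdot(Z+\chi y_\lambda)+\sigma_0\psi_\lambda\big)\dd x,\\
I_2(\lambda)&:=\ml{L}\int_\Omega\big(\rho u\otimes u:\nabla w_\lambda+\sigma u\cdot Lw_\lambda+(\gamma-1)H\dv w_\lambda\big)\dd x.
\end{align*}
In particular,
\begin{align}\label{Est_p}
|\pp(\lambda)|\lesssim\int_\Omega|U_0|\min\{1,\langle x\rangle/\ell\}\dd x+\ell^{-1/2}[W]_T+|\lambda|\,[N]_T.
\end{align}
\end{prop}
\begin{proof}
We drop the index $\lambda$. The function
\begin{align*}
\varphi:=\chi w+\zeta Z=w+\zeta(B-y)=Z+\chi y-\chi B
\end{align*}
is smooth, decays rapidly and vanishes on $\partial\Omega$. We test the momentum equation with $\ee^{-\lambda t}\varphi$ and the continuity equation with $\ee^{-\lambda t}\psi$. Since $\int\mb{T}:\nabla(\zeta B)=B^{\top}f$, this gives
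\begin{align*}
\lambda\ml{L}\int m\cdot\varphi-\int m_0\cdot\varphi&=-\ml{L}\int\mb{T}:\nabla w-B^{\top}\ml{L}f+\ml{L}\int\mb{T}:\nabla(\zeta y),\\
\ml{L}\int(\lambda\sigma\psi-m\cdot\nabla\psi)&=\int\sigma_0\psi.
\end{align*}
By the no-slip condition, $\int\mb{S}(u):\nabla w=\int u\cdot Lw=\int(m-\sigma u)\cdot Lw$. Together with \eqref{Adjoint} and $\Pi=\sigma+(\gamma-1)H$, this yields
\begin{align*}
-\ml{L}\int\mb{T}:\nabla w=\lambda\ml{L}\int m\cdot w+\ml{L}\int(\lambda\sigma\psi-m\cdot\nabla\psi)+I_2.
\end{align*}
When the three identities are combined, the terms $\lambda\ml{L}\int m\cdot w$ cancel. We are left with
\begin{align*}
B^{\top}\pp=I_1+I_2+\ml{L}\int\big(\mb{T}:\nabla(\zeta y)-\lambda\zeta m\cdot(B-y)\big).
\end{align*}
The last term is $O(|\lambda|\ell[N]_T)$ by \eqref{Est_Loc}, \eqref{Est_B} and \eqref{Est_y}. This proves \eqref{Force}.

The function $Z+\chi y=\chi(w+B)+\zeta Z$ is $O(\min\{\ell,\langle x\rangle\})$, and $\psi$ is bounded. By \eqref{Est_N} and \eqref{Est_w}, $|I_2|\lesssim\ell^{1/2}[W]_T+|\lambda|\ell[N]_T$. Now \eqref{Est_p} follows.
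\end{proof}

For $|\lambda|\geqslant\lambda_0$ on the same line we shall use the direct consequence of \eqref{Est_f},
\begin{align}\label{Est_p_Large}
|\pp(\lambda)|\lesssim a+[N]_T.
\end{align}

\subsection{Step C. Proof of the decay estimate}
\begin{proof}[Proof of Theorem \ref{Thm_Decay}]
Let $T$ be large. If $|\lambda|\leqslant T^{-1/4}$, then $\ell\geqslant\frac14\ln T$. Otherwise $1\leqslant T^{1/4}\min\{|\lambda|,1\}$. By \eqref{Est_p} and \eqref{Est_p_Large}, condition \eqref{Hyp_p} therefore holds with $\pp_*=0$ and
\begin{align*}
\eta_1\lesssim a+(\ln T)^{-1/2}[W]_T,\qquad\eta_2\lesssim[N]_T+T^{1/4}[W]_T.
\end{align*}
The Cauchy-Schwarz inequality and Proposition \ref{Prop_Diss} give
\begin{align}\label{Est_WT}
[W]_T\lesssim a[E]_T^{1/2}+a^2\lesssim T^{1/2},\qquad\eta_2^2+[N]_T^2\lesssim[E]_T^2+T[W]_T.
\end{align}
We average the last inequality of \eqref{Est_Q} over $[T/2,T]$, with $r^2=\kappa/T\leqslant r_0^2$. By \eqref{E_star} and Proposition \ref{Prop_Low},
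\begin{align}\label{Split}
E_*(T)\leqslant\frac C\kappa\int_{T/2}^T\ml{D}+2E_0\ee^{-T/2}+\frac{C\kappa(1+\kappa)}{T}\Big(a^2+\frac{[W]_T^2}{\ln T}+\frac{[E]_T^2}{T}+[W]_T\Big).
\end{align}
We use this inequality three times.

\medskip\noindent\textbf{Substep C1.} Decay without a rate.
For $\kappa\leqslant1$, the last term of \eqref{Split} is $O(\kappa)$. Among any $n$ consecutive dyadic intervals there is one on which $\int\ml{D}\lesssim1/n$. Taking $\kappa=n^{-1/2}$ and using the monotonicity of $E_*$, we get $E_*(2^nn)\lesssim n^{-1/2}$ for large $n$. Hence $[E]_T/T\to0$, uniformly for bounded $a$.

\medskip\noindent\textbf{Substep C2.} A first rate.
By Proposition \ref{Prop_Diss}, we can fix $\kappa$ so large that the first term on the right of \eqref{Split} is at most $\frac14E_*(T/2)$. Note that $[E]_T\leqslant2\int_0^TE_*$. By \eqref{Est_WT}, Young's inequality and Substep C1, there is $T_1$, uniform for bounded $a$, such that
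\begin{align*}
E_*(T)\leqslant\frac14E_*(T/2)+\frac1{10T}\int_0^TE_*+\frac{Ca^2}{T}\quad\mbox{for}\ T\geqslant T_1.
\end{align*}
Recall that $E_*\leqslant2a^2$. So $S(T):=\sup_{t\leqslant T}t^{3/4}E_*(t)$ satisfies $S\leqslant(2^{-5/4}+\frac25)S+Ca^2$. Since $2^{-5/4}+\frac25<1$, we obtain $E_*(t)\lesssim a^2(1+t)^{-3/4}$.

\medskip\noindent\textbf{Substep C3.} The sharp rate.
Proposition \ref{Prop_Diss} gives $\int_0^1W\lesssim a^2$, and $\int_t^{2t}W\lesssim t^{1/2}E_*(t)$ for $t\geqslant1$. By Substep C2, we deduce $[W]_T\lesssim a^2$ and $[E]_T\lesssim a^2T^{1/4}$. Now \eqref{Split} reads $E_*(T)\leqslant\frac14E_*(T/2)+Ca^2/T$. Iteration gives $E_*(t)\lesssim a^2/(1+t)$, and Proposition \ref{Prop_Diss} completes the proof.
\end{proof}

Summing over dyadic intervals, we deduce from Theorem \ref{Thm_Decay} that, for $t\geqslant0$ and $T\geqslant2$,
\begin{align}\label{Conseq}
\int_t^\infty W\lesssim a^2(1+t)^{-1/2},\qquad[E+\ml{D}]_T\lesssim\ln T,\qquad[N]_T\lesssim T^{1/4}.
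\end{align}

\section{Large-time profiles}\label{Sec_Prof}
\subsection{First- and second-order approximation by diffusion-waves}
The first-order profile is the sound wave $V^{(1)}$ given by
\begin{align*}
\widehat V^{(1)}(t,\xi):=G_{\mathrm{ac}}(t,\xi)(M,0)=M\ee^{-\frac\nu2k^2t}\Big(\cos(kt),\,-i\frac{\xi}{k}\sin(kt)\Big).
\end{align*}

\begin{theorem}\label{Thm_First}
Under the assumptions of Theorem \ref{Thm_Decay}, every admissible weak solution satisfies
\begin{align*}
\ml{E}\big(t;V^{(1)}(t)\big)=o(t^{-1})\quad\mbox{as}\ t\to\infty,\qquad\lim_{t\to\infty}tE(t)=\frac{M^2}{8\pi\nu}.
\end{align*}
\end{theorem}

The next order is governed by the vector
\begin{align}\label{Def_F}
F:=\int_\Omega(m_0\cdot Z-\sigma_0\varpi)\dd x+\int_0^\infty F_{\mathrm{non}}(t)\dd t,\quad F_{\mathrm{non}}:=\int_\Omega(\rho u\otimes u:\nabla Z-\sigma u\cdot\nabla\varpi)\dd x.
\end{align}
We have $|F_{\mathrm{non}}|\lesssim\int\ml{N}\langle x\rangle^{-1}\dd x$. Splitting this integral at $|x|=2+t$ and using \eqref{Est_N}, we get $|F_{\mathrm{non}}|\lesssim W\sqrt{\ln(2+t)}+(E+\ml{D})/(1+t)$. By Theorem \ref{Thm_Decay} and \eqref{Conseq},
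\begin{align}\label{Est_Fnon}
\int_0^\infty(1+t)^{1/3}|F_{\mathrm{non}}(t)|\dd t\lesssim a^2,
\end{align}
so $F$ is well defined. The second-order profile is given by
\begin{align*}
\widehat V^{(2)}(t,\xi):=\frac2{\ln t}\big(G_{\mathrm{sol}}+2G_{\mathrm{ac}}\big)(t,\xi)(0,F).
\end{align*}

To include all logarithmic orders, we introduce
\begin{align*}
\phi_\theta(z):=\frac1{2\pi i}\int_{\mathfrak{C}}\frac{\ee^yy^\theta}{y+z}\dd y\quad\mbox{for}\ z\geqslant0,\ 0\leqslant\theta\leqslant\tfrac13.
\end{align*}
The upward contour $\mathfrak{C}$ consists of the rays $\arg y=\pm3\pi/4$, $|y|\geqslant1$, joined by the unit arc through $1$. All powers are principal. On $\mathfrak{C}$ we have $|y+z|\gtrsim1+z$. Therefore, for each $j\geqslant0$,
\begin{align}\label{Est_phi}
\phi_0(z)=\ee^{-z},\qquad|\partial_\theta^j\phi_\theta(z)|+|\partial_z\phi_\theta(z)|\leqslant C_j(1+z)^{-1}.
\end{align}
With the matrix $\Gamma$ from Proposition \ref{Prop_w}, the full profile $V$ is defined by
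\begin{align}\label{Def_V}
\widehat V:=\widehat V^{(1)}+2\cdot\mathbf{1}_{k\leqslant1}\int_0^{1/3}\Big(t^{-\theta}\phi_\theta(\mu k^2t)\mathsf{P}_0+\sum_\pm(\pm ik)^\theta\ee^{(\pm ik-\frac\nu2k^2)t}v_\pm\otimes v_\pm\Big)\big(0,\ee^{-2\theta\Gamma}F\big)\dd\theta.
\end{align}
All three profiles are real-valued.

\begin{theorem}\label{Thm_Second}
Let $\gamma>1$, $E_0<\infty$ and $U_0\in L^1_1(\Omega)$. Every admissible weak solution has the following properties as $t\to\infty$.
\begin{description}
\item[(i)] With $\delta=1/144$, we have
\begin{align*}
\ml{E}\big(t;V(t)\big)=O(t^{-1-\delta}),\qquad\ml{E}\big(t;V^{(1)}(t)+V^{(2)}(t)\big)=O\big(t^{-1}(\ln t)^{-4}\big).
\end{align*}
\item[(ii)] The energy obeys \eqref{Energy_Law}, and
\begin{align*}
\ml{E}\big(t;V^{(1)}(t)\big)=\Big(\frac{1}{8\pi\mu}+\frac{1}{\pi\nu}\Big)\frac{|F|^2}{t(\ln t)^2}+O\big(t^{-1}(\ln t)^{-3}\big).
\end{align*}
\end{description}
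\end{theorem}

\begin{remark}
The logarithmic term does occur. Take $\rho_0=1$ and $m_0=\varepsilon g$, where $g\in\ml{C}_c^\infty(\Omega)^2$ and $\int g\cdot Z\dd x\neq0$. Then $M=0$, and \eqref{Est_Fnon} gives $F=\varepsilon\int g\cdot Z\dd x+O(\varepsilon^2)\neq0$ for small $\varepsilon>0$.
\end{remark}

\begin{remark}
For data in $L^1_1$ there are only three possibilities. If $M\neq0$, the energy has the exact order $t^{-1}$. If $M=0$ and $F\neq0$, it has the exact order $t^{-1}(\ln t)^{-2}$. If $M=0$ and $F=0$, it is $O(t^{-1-\delta})$.
\end{remark}

We prove the two theorems together. \emph{In the case of Theorem \ref{Thm_First}, the vector $F$ is replaced by $0$ in the rest of this section}, so that $V=V^{(1)}$. As in the whole-space analyses \cite{HZ,CT}, the exact kernels are replaced by diffusion-wave multipliers for small frequencies. As in \cite{CT}, the nonlinearity enters the second-order profile through a space-time moment.

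\subsection{Asymptotic expansion of the force}
Let
\begin{align*}
\pp_*(\lambda):=2\int_0^{1/3}\lambda^\theta\ee^{-2\theta\Gamma}F\dd\theta.
\end{align*}

\begin{prop}\label{Prop_p}
For large $T$, condition \eqref{Hyp_p} holds with $\eta_2\lesssim T^{1/4}$ and $\eta_1=\eta_1(T)\to0$. In the case of Theorem \ref{Thm_Second}, we have $\eta_1(T)\lesssim T^{-1/12}$.
\end{prop}
\begin{proof}
Let $\Re\lambda=1/T$. If $|\lambda|\geqslant T^{-1/4}$, then \eqref{Est_p}, \eqref{Est_p_Large} and \eqref{Conseq} give
\begin{align*}
|\pp|+|\pp_*|\lesssim1+|\lambda|^{1/3}+T^{1/4}\min\{|\lambda|,1\}\lesssim T^{1/4}\min\{|\lambda|,|\lambda|^{1/3}\}.
\end{align*}

Let now $|\lambda|\leqslant T^{-1/4}$, so that $\ell\geqslant\frac14\ln T$. In the case of Theorem \ref{Thm_First}, the claim follows from \eqref{Est_p}, \eqref{Conseq} and dominated convergence.

In the case of Theorem \ref{Thm_Second} we use \eqref{Force}. By \eqref{Est_y} we have $|y_\lambda(x)|\lesssim|\lambda|^{1/2}|x|$, and hence
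\begin{align*}
I_1=\int_\Omega(m_0\cdot Z-\sigma_0\varpi)\dd x+O(|\lambda|^{1/2}).
\end{align*}
In $\Omega$ we have $\nabla w_\lambda=\nabla Z+\nabla y_\lambda$, $LZ=-\nabla\varpi$ and $\dv Z=0$. By \eqref{Est_N}, \eqref{Est_y}, \eqref{Conseq} and \eqref{Est_Fnon},
\begin{align*}
I_2=\ml{L}F_{\mathrm{non}}(\lambda)+O(|\lambda|^{1/2}\ln T)=\int_0^\infty F_{\mathrm{non}}\dd t+O\big(|\lambda|^{1/3}+|\lambda|^{1/2}\ln T\big).
\end{align*}
Thus $I_1+I_2=F+O(T^{-1/12})$. On the other hand, integration in $\theta$ and \eqref{Est_B} give
\begin{align*}
\pp_*=\big(I-\lambda^{1/3}\ee^{-2\Gamma/3}\big)\big(\tfrac12\ln(1/\lambda)I+\Gamma\big)^{-1}F=(B^{\top})^{-1}F+O(|\lambda|^{1/3}).
\end{align*}
We conclude that $|\pp-\pp_*|\lesssim T^{-1/12}+T^{1/4}|\lambda|$.
\end{proof}

\subsection{Approximation in the mean for small frequencies}
Put $\eta(T):=\eta_1(T)+\omega(T^{-1/4})+T^{-1/12}$. Then $\eta(T)\to0$. In the case of Theorem \ref{Thm_Second} we have $\omega(r)\lesssim r$, and so $\eta(T)\lesssim T^{-1/12}$.

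\begin{prop}\label{Prop_Mean}
For large $T$, $1\leqslant\kappa\leqslant T^{1/2}$ and $r=(\kappa/T)^{1/2}$, we have
\begin{align*}
\int_{T/2}^T\|U_r(t)-V_r(t)\|_2^2\dd t\lesssim\kappa^2\eta(T)^2.
\end{align*}
\end{prop}
\begin{proof}
Let $\ml{G}_*$ be the inverse Laplace transform of $(\lambda+\ml{A})^{-1}(0,\pp_*)$. By Propositions \ref{Prop_Low} and \ref{Prop_p} and by \eqref{Conseq}, the claim holds if $\widehat V$ is replaced by $G(t)(M,0)+\ml{G}_*$. It remains to compare these two functions.

For small $k>0$, the matrix $-\ml{A}$ has the eigenvalue $-\mu k^2$, with projection $\mathsf{P}_0$. Its other eigenvalues are
\begin{align*}
z_\pm=-\tfrac\nu2k^2\pm ik\sqrt{1-\nu^2k^2/4},
\end{align*}
with projections $v_\pm\otimes v_\pm+O(k)$. The inverse Laplace transform of $\lambda^\theta/(\lambda+\mu k^2)$ is $t^{-\theta}\phi_\theta(\mu k^2t)$. Deforming the contour to the negative axis, we see that the inverse transform of $\lambda^\theta/(\lambda-z_\pm)$ is
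\begin{align*}
z_\pm^\theta\ee^{z_\pm t}+\frac{\sin(\pi\theta)}{\pi}\int_0^\infty\frac{\ee^{-st}s^\theta}{s+z_\pm}\dd s.
\end{align*}
The first term equals $(\pm ik)^\theta\ee^{(\pm ik-\frac\nu2k^2)t}+O(k)$, because $k^3t\,\ee^{-\frac\nu2k^2t}\lesssim k$. Since $|s+z_\pm|\gtrsim s+k$, the second term is $O(\min\{1,(kt)^{-1}\})$, uniformly for $0\leqslant\theta\leqslant1/3$ and $t\geqslant1$. Consequently,
\begin{align*}
\big|G(t)(M,0)+\ml{G}_*-\widehat V\big|\lesssim k+\min\{1,(kt)^{-1}\}.
\end{align*}
The integral of the square of this bound over $k\leqslant r$ and $T/2\leqslant t\leqslant T$ is $O((\kappa^2+\ln T)/T)$, which is $O(\kappa^2\eta^2)$.
\end{proof}

\subsection{Approximation at every time}
We remove the time average with the help of \eqref{SEI}.

\begin{prop}\label{Prop_Point}
Let $X$ be one of the functions $0$, $V^{(1)}(T)$, $V^{(1)}(T)+V^{(2)}(T)$ and $V(T)$. For large $T$,
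\begin{align*}
\ml{E}(T;X)=\tfrac12\|V(T)-X\|_2^2+O\big(\eta(T)^{1/12}T^{-1}\big).
\end{align*}
\end{prop}
\begin{proof}
Put $\vartheta:=\eta(T)^{1/6}$, so that $T^{-1/72}\leqslant\vartheta\ll1$. Let $r:=(\vartheta T)^{-1/2}$ and $r':=(\vartheta^4T)^{-1/2}$. By \eqref{Est_phi} and \eqref{Def_V}, we have for $t\in[T/2,T]$
\begin{align}\label{Est_V}
|\widehat V(t)|+|\widehat X|\lesssim\frac1{1+k^2T},\qquad\|\widehat X\|_1\lesssim\frac{\ln T}{T},\qquad|(\partial_t+\ml{A})\widehat V|\lesssim k^2+\frac1T.
\end{align}
In particular, $\|V(t)\|_2^2+\|X\|_2^2\lesssim1/T$ and $\|V(t)-V_r(t)\|_2^2+\|X-X_r\|_2^2\lesssim\vartheta/T$.

\emph{Choice of a good time.} We apply Chebyshev's inequality to Proposition \ref{Prop_Mean}, with $\kappa=\vartheta^{-4}$, and to Theorem \ref{Thm_Decay}. This gives $s\in[(1-\vartheta^3)T,T]$ at which \eqref{SEI} and \eqref{Est_Q} hold, and
\begin{align*}
\|U_{r'}(s)-V_{r'}(s)\|_2^2\lesssim\frac{\vartheta^{-8}\eta^2}{\vartheta^3T}=\frac\vartheta T,\qquad\ml{D}(s)\lesssim\frac1{\vartheta^3T^2}.
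\end{align*}
By \eqref{Est_Q}, $Q_{r'}(s)\leqslant C\vartheta/T$. Comparing $U$ with $V$ on $r<k\leqslant r'$, we deduce
\begin{align}\label{Q_s}
Q_r(s)=Q_{r'}(s)+\tfrac12\|U_{r'}(s)-U_r(s)\|_2^2\leqslant C\vartheta/T.
\end{align}

\emph{From $s$ to $T$.} By \eqref{Est_f} and Theorem \ref{Thm_Decay}, $\int_s^T|f|\lesssim\vartheta^{3/2}$. Let $G(T-s)$ act as a Fourier multiplier. Then \eqref{Duhamel}, \eqref{Conseq} and \eqref{Est_V} give
\begin{align*}
\|U_r(T)-G(T-s)U_r(s)\|_2&\lesssim r\big(\vartheta^{3/2}+rT^{1/4}+T^{-1/2}\big)\lesssim\vartheta T^{-1/2},\\
\|V_r(T)-G(T-s)V_r(s)\|_2&\lesssim r\,\vartheta^3T\,(r^2+T^{-1})\lesssim\vartheta T^{-1/2}.
\end{align*}
We now use both bounds in \eqref{Est_G}, together with $r^2(T-s)\leqslant\vartheta^2$ and $\|U_r\|_2\lesssim T^{-1/2}$ on $[s,T]$. It follows that
\begin{align*}
\|U_r(T)-V_r(T)\|_2^2\lesssim\vartheta/T,\qquad\|U_r(s)\|_2^2\leqslant\|U_r(T)\|_2^2+C\vartheta/T.
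\end{align*}
By \eqref{SEI}, $E(T)\leqslant E(s)+E_0\ee^{-T/2}$. So \eqref{Q_s} gives $Q_r(T)\leqslant C\vartheta/T$. With the lower bound in \eqref{Est_Q}, we get $|Q_r(T)|\lesssim\vartheta/T$.

\emph{Conclusion.} At time $T$, formula \eqref{Rel} and the bounds \eqref{Est_V} give
\begin{align*}
\ml{E}(T;X)=Q_r+\tfrac12\|U_r-X_r\|_2^2-\langle U,X-X_r\rangle+\tfrac12\|X-X_r\|_2^2+O\big(T^{-2}(\ln T)^2\big).
\end{align*}
By \eqref{Basic}, $|\langle U,X-X_r\rangle|\lesssim E^{1/2}\|X-X_r\|_2+E\|\widehat X\|_1\lesssim\vartheta^{1/2}/T$. By the estimates above, $\|U_r-X_r\|_2^2=\|V-X\|_2^2+O(\vartheta^{1/2}/T)$. Since $\vartheta^{1/2}=\eta^{1/12}$, the proof is finished.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm_First} and \ref{Thm_Second}]
The vectors $v_\pm$ are orthonormal and orthogonal to the range of $\mathsf{P}_0$. Thus Plancherel's theorem gives
\begin{align}\label{Norms}
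\|V^{(1)}(t)\|_2^2=\frac{M^2}{4\pi\nu t},\qquad\|V^{(2)}(t)\|_2^2=\frac{4}{(\ln t)^2}\Big(\frac{|F|^2}{16\pi\mu t}+4\,\frac{|F|^2}{8\pi\nu t}\Big).
\end{align}
Theorem \ref{Thm_First} follows from Proposition \ref{Prop_Point} with $X=V^{(1)}$ and $X=0$.

In the case of Theorem \ref{Thm_Second}, the error in Proposition \ref{Prop_Point} is $O(T^{-1-\delta})$. In \eqref{Def_V} we write $(\pm ik)^\theta=t^{-\theta/2}(\pm ik\sqrt t)^\theta$. Then we replace $\phi_\theta$, $(\pm ik\sqrt t)^\theta$ and $\ee^{-2\theta\Gamma}$ by their values at $\theta=0$. We have
\begin{align*}
2\int_0^{1/3}t^{-\theta}\dd\theta=\frac{2(1-t^{-1/3})}{\ln t},\quad2\int_0^{1/3}t^{-\theta/2}\dd\theta=\frac{4(1-t^{-1/6})}{\ln t},\quad\int_0^{1/3}\theta t^{-\theta/2}\dd\theta\leqslant\frac4{(\ln t)^2}.
\end{align*}
By \eqref{Est_phi} and the mean value theorem in $\theta$, we obtain
\begin{align*}
\big|\widehat V-\widehat V^{(1)}-\widehat V^{(2)}\big|\lesssim\frac{1+|\ln(k\sqrt t)|}{(\ln t)^2(1+k^2t)},\qquad\|V-V^{(1)}-V^{(2)}\|_2\lesssim t^{-1/2}(\ln t)^{-2}.
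\end{align*}
Now (i) follows from Proposition \ref{Prop_Point} with $X=V$ and $X=V^{(1)}+V^{(2)}$.

Finally, $\langle V^{(1)},V-V^{(1)}\rangle=0$, because the corresponding integrand in the Fourier space is odd in $\xi$. Hence (ii) follows from \eqref{Norms} and Proposition \ref{Prop_Point} with $X=0$ and $X=V^{(1)}$.
\end{proof}

\section{Final remarks: Higher orders and the two time scales}
In the last proof one may take the Taylor expansion in $\theta$ to any order $n$. By \eqref{Est_phi}, this expands $V-V^{(1)}$ in powers of $1/\ln t$, with a remainder $O(t^{-1/2}(\ln t)^{-n-2})$ in $L^2$. At all these orders, the solution enters only through $M$ and $F$. The only further information about the obstacle is the matrix $\Gamma$.

The factor $2$ in front of $G_{\mathrm{ac}}$ has a simple interpretation. Proposition \ref{Prop_p} says, on the Laplace side, that the momentum left in the gas at time $s$ behaves like $2F/\ln s$. The vortex dipole observed at time $t$ reflects times $s$ comparable to $t$. The sound ring observed at time $t$ has width $\sqrt t$, so it was emitted at times $s$ comparable to $\sqrt t$, when the momentum was twice as large.

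We have not tried to optimize $\delta$. Our proof uses \eqref{SEI}, and we do not know whether the results hold for weak solutions which satisfy the energy inequality only from time zero.

\appendix
\section{Tools from the theory of viscous flows}
The first result is used only in Proposition \ref{Prop_Exist}. The three theorems do not depend on it.

\begin{prop}\label{Prop_LF}
(Lions-Feireisl existence theorem, \cite{Li,FNP,Fe,NS}) Let $\gamma>1$. For all data $\rho_0\geqslant0$ and $m_0$ with $m_0=0$ on $\{\rho_0=0\}$ and $E_0<\infty$, problem \eqref{CNS} has a weak solution.
\end{prop}
For bounded planar domains and $\gamma>1$, see \cite{Fe}. The passage to an exterior domain by exhaustion is written out in three dimensions in \cite[Chapter 7]{NS}. It relies only on the energy bound and local compactness, and it is the same in the plane.

\begin{prop}\label{Prop_Bog}
(Bogovskii operator, \cite[Theorem 10.11]{FN}) Let $\Omega'$ be a bounded Lipschitz domain. There is a linear operator $\mathfrak{B}_0$ which maps each $g\in\ml{C}_c^\infty(\Omega')$ of mean zero to a field in $\ml{C}_c^\infty(\Omega')^2$ with $\dv\mathfrak{B}_0g=g$. For $1<p<\infty$ it extends continuously to elements of mean zero, with
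\begin{align*}
\|\mathfrak{B}_0g\|_{W_0^{1,p}(\Omega')}\lesssim\|g\|_{L^p(\Omega')},\qquad\|\mathfrak{B}_0g\|_{L^p(\Omega')}\lesssim\|g\|_{(W^{1,p'}(\Omega'))^*}.
\end{align*}
\end{prop}

\begin{prop}\label{Prop_Stokes}
(Exterior Stokes problem, \cite[Chapter V]{Ga}) For every smooth field $g$ on $\partial\Omega$ there is a pair $(v,p)$, smooth in $\overline\Omega$, with $-\mu\Delta v+\nabla p=0$ and $\dv v=0$ in $\Omega$, $v|_{\partial\Omega}=g$, $v\in L^\infty(\Omega)$ and $|\nabla v|+|p|+|\nabla p|\lesssim\langle x\rangle^{-2}$.
\end{prop}

\end{document}
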